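\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Dv}{\overrightarrow{\Delta}_g}
\newcommand{\dv}{\operatorname{div}_g}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\tilde}{\widetilde}

\title{A short proof of stability for the drift model\\ of the conformal method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\^alcu proved that solutions of Maxwell's drift formulation of the constraint equations obey \textit{a priori} bounds, for focusing data with small drift on a closed, locally conformally flat manifold of dimension $3$, $4$ or $5$. We give a short proof of this theorem. An integral estimate reduces the system to a scalar differential inequality, which is then treated by one rescaling, at the absolute maximum. Conformal flatness is not used, so the result holds for every metric.
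\end{abstract}

\section{Introduction}

Initial data for Einstein's equations, coupled to a scalar field with potential $V$, consist of a Riemannian manifold $(M,\hat g)$ of dimension $n$, a symmetric $2$-tensor $\hat K$ and two functions $\hat\psi$, $\hat\pi$. They generate a maximal globally hyperbolic spacetime when they satisfy the constraint equations \cite{ChoGer69}:
\begin{equation}
\begin{aligned}
R(\hat g)+(\operatorname{tr}_{\hat g}\hat K)^2-|\hat K|_{\hat g}^2&=\hat\pi^2+|\nabla\hat\psi|^2_{\hat g}+2V(\hat\psi),\\
\operatorname{div}_{\hat g}\hat K-\nabla\operatorname{tr}_{\hat g}\hat K&=\hat\pi\nabla\hat\psi.
\end{aligned}
\end{equation}
Let $q=\frac{2n}{n-2}$. In the conformal method one fixes a metric $g$ and looks for $\hat g=u^{q-2}g$. The trace-free part of $\hat K$ is expressed through an unknown vector field $W$ and the conformal Killing operator
\[
(\Lg W)_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\dv W)g_{ij}.
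\]
The classical method prescribes the mean curvature. Maxwell's drift model \cite{Max14} prescribes instead a constant $\tau^*$ and a vector field $\tilde V$, called the drift. The mean curvature is then $\tau^*+\tilde Nu^{-2q}\dv(u^q\tilde V)$, where $\tilde N>0$ is a gauge function. Solutions were constructed by Holst, Maxwell and Mazzeo \cite{HolMaxMaz18} and, in the focusing case, by V\^alcu \cite{Val18}.

\subsection{The stability of conformal method models}

A conformal system is called stable if its solutions stay bounded when its coefficients are perturbed. For the focusing scalar equation in dimensions $3\leq n\leq5$, stability is due to Druet and Hebey \cite{DruHeb09}. The classical coupled system was treated by Druet and Premoselli \cite{DruPre15} on the round $3$-sphere, and by Premoselli \cite{Pre16} on locally conformally flat manifolds.

V\^alcu \cite{Val20} carried this analysis over to the drift model, and hers is the only proof that we know of. It selects a family of concentration points and bounds $u$, $\nabla u$, $\nabla^2u$ and $\Lg W$ pointwise around each of them. It sharpens these bounds with Neumann Green forms of the Lam\'e operator on small balls, which is where conformal flatness is needed. It ends with a Pohozaev identity and a study of clusters of bubbles. The proof below needs none of these steps.

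\subsection{The main result}

We write $\Delta_g=-\dv\nabla$ and $\Dv=-\dv\Lg$. Following \cite{Val20}, we give the first equation general coefficients and keep the second in physical form:
\begin{align}
\Delta_gu+hu&=fu^{q-1}+\frac{a}{u^{q+1}}-\frac bu-c\langle\nabla u,Y\rangle\Big(\frac d{u^2}+\frac1{u^{q+2}}\Big)-\frac{\langle\nabla u,Y\rangle^2}{u^{q+3}},\label{scalar}\\
\dv\Big(\frac{\tilde N}2\Lg W\Big)&=\frac{n-1}n\,u^q\,\nabla\Big(\frac{\tilde N\dv(u^q\tilde V)}{2u^{2q}}\Big)+\pi\nabla\psi,\label{vector}
\end{align}
where
\begin{equation}
a=\rho_1+|\Psi+\rho_2\Lg W|_g^2.
\end{equation}
Here $\Psi$ is a symmetric $2$-tensor, $Y$ and $\tilde V$ are vector fields, and the other coefficients are functions. In the physical case $f$ is a positive multiple of $2V(\psi)-\frac{n-1}n\tau^{*2}$, and $Y$ is a multiple of $\tilde N\tilde V$.

\begin{theo}\label{main}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\in\{3,4,5\}$. Let $\frac12<\eta<1$, $0<\alpha<1$ and $0<\theta<T$. There are constants $\vartheta,S>0$, depending only on these data, with the following property. Suppose that the coefficients are smooth, that
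\[
f\geq\theta,\qquad \tilde N\geq\theta,\qquad \|f\|_{\mathcal C^{1,\eta}},\ \|\tilde N\|_{\mathcal C^{2,\alpha}},\ \|\tilde V\|_{\mathcal C^{2,\alpha}}\leq T,
\]
that $b,c,d,h,\rho_1,\rho_2,Y,\Psi$ and $\pi\nabla\psi$ have $\mathcal C^{0,\alpha}$ norm at most $T$, and that
\begin{equation}\label{small}
\|Y\|_{L^\infty},\ \|\tilde V\|_{L^\infty}\leq\vartheta.
\end{equation}
Then every smooth solution $(u,W)$ of \eqref{scalar}--\eqref{vector} with $u>0$ and $a\geq\theta$ satisfies
\begin{equation}
\|u\|_{\mathcal C^{2,\alpha}}+\|\Lg W\|_{\mathcal C^{1,\alpha}}\leq S.
\end{equation}
\end{theo}

This contains Theorem 1 of \cite{Val20}. The two statements compare as follows.
\begin{enumerate}
\item In \cite{Val20} the metric is locally conformally flat, and $Y$ and $\tilde V$ are small in $\mathcal C^{1,\alpha}$ and $\mathcal C^{2,\alpha}$. Here the metric is arbitrary and only \eqref{small} is required.
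\item The condition $a\geq\theta$ is automatic if $\rho_1\geq\theta$. We assume no upper bound on $a$. The case where $a$ is itself a coefficient bounded by $T$, as it is listed in \cite{Val20}, is recovered by taking $\rho_1=a$, $\rho_2=0$ and $\Psi=0$.
\item The dependence of the constants on $\Psi$ and $\pi\nabla\psi$ is implicit in \cite{Val20}, and we have made it explicit. A bound on $\pi\nabla\psi$ is necessary: for $\tilde V=0$ it follows from the conclusion and \eqref{vector}.
\end{enumerate}

The proof has two parts. First, the scalar equation bounds $|\nabla\ln u|^2$ from above by a divergence. The quadratic source term in \eqref{vector} is therefore no worse than a linear one, and a global $L^s$ estimate removes $W$ from the problem. This estimate uses the integral Bernstein method of Lions \cite{Lio85}; see also \cite{CirGof21}.

Second, we compare the solution with one bubble placed at its maximum. By convexity, the difference is almost a supersolution of the linearised equation, whatever other bubbles may be present. We test this inequality against the dilation Jacobi field. Such a use of the sign of the nonlinear remainder appears in the work of Han, Jiang, Wang, Xiong and Zhang \cite{HJWXZ26} on isolated singularities of the Yamabe equation, which is the closest precedent for Section \ref{sec:asym}. They work with a corrected bubble, an extended Jacobi field and Green function estimates. In our situation a barrier and a Wronskian suffice. Estimating the distance to the bubble through the non-degeneracy of the linearised operator is an idea of Chen and Lin \cite{CheLin98}, also used by Marques \cite{Mar05}.

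\bigskip
\noindent\textbf{Outline of the paper.} In \textbf{Section \ref{sec:change}} we bound $u$ from below and absorb the gradient terms by a change of unknown. \textbf{Section \ref{sec:weak}} controls $\nabla\ln u$ and $\Lg W$ in terms of $\max u$. In \textbf{Section \ref{sec:asym}} we bound $\max u$ and deduce the theorem. \textbf{Section \ref{sec:disc}} reviews the role of the hypotheses. The \textbf{Annex} contains the linear estimates for $\Dv$ and the two Liouville theorems that we use.

\section{Change of unknown}\label{sec:change}

Let $(u,W)$ be as in Theorem \ref{main}, with $0<\vartheta\leq1$. Only $\Lg W$ appears in the system, so we take $W$ to be $L^2$-orthogonal to the conformal Killing fields. We set
\[
p=q-1=\frac{n+2}{n-2}>2,\qquad w=\ln u,\qquad G=|\nabla w|^2 .
\]
Constants $C$ depend only on $(M,g),\eta,\alpha,\theta,T$. They are independent of $\vartheta$ until it is fixed, at the end of Section \ref{sec:weak}.

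\begin{lemma}\label{lem:lower}
There is $\varepsilon>0$, with the same dependence as $C$, such that $u\geq\varepsilon$. Moreover
\begin{equation}\label{ineq-u}
-Cu-C\frac{\vartheta^2G}{u}\ \leq\ \Delta_gu-fu^p\ \leq\ Cu+C\frac{\vartheta^2G+|\Lg W|^2}{u}.
\end{equation}
\end{lemma}

\begin{proof}
At a minimum point of $u$ we have $\nabla u=0$ and $\Delta_gu\leq0$. There \eqref{scalar} gives $\theta\leq a\leq T(u^{q+2}+u^q)$, which proves the lower bound. Hence $u^{-q-1}\leq Cu^{-1}$ and $u^{-1}\leq Cu$. Now \eqref{ineq-u} follows from \eqref{scalar} and the inequalities
\[
0\leq a\leq C(1+|\Lg W|^2),\qquad \frac{|\langle\nabla u,Y\rangle|}{u}\leq\vartheta|\nabla w|\leq1+\vartheta^2G.\qedhere
\]
\end{proof}

A concave function of $u$ absorbs the gradient term on the left of \eqref{ineq-u}.

\begin{lemma}\label{lem:z}
Let $z=u-\frac{\varepsilon^2}{2u}$, so that $\frac u2\leq z\leq u$. If $\vartheta$ is small enough, then
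\begin{equation}\label{ineq-z}
-Cz\ \leq\ \Delta_gz-fz^p\ \leq\ Cz+C\,\frac{u^{p-1}+G+|\Lg W|^2}{z}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\Delta_gz=\Big(1+\frac{\varepsilon^2}{2u^2}\Big)\Delta_gu+\frac{\varepsilon^2G}{u},\qquad
0\leq\Big(1+\frac{\varepsilon^2}{2u^2}\Big)u^p-z^p\leq Cu^{p-2},
\]
and the factor in brackets lies in $[1,\frac32]$. Insert \eqref{ineq-u} and take $C\vartheta^2\leq\varepsilon^2$.
\end{proof}

\section{Weak integral estimates}\label{sec:weak}

We fix the exponent
\begin{equation}\label{s}
s=\max\Big\{2n+1,\ \frac n{1-\alpha}\Big\}.
\end{equation}
Integrals in this section are over $M$. The first lemma holds for any smooth positive function $u$.

\begin{lemma}\label{lem:bern}
With $F=u^{-1}\Delta_gu$, we have $\|G\|_{L^s}\leq C(1+\|F\|_{L^s})$.
\end{lemma}

\begin{proof}
Since $\Delta_gw=G+F$, Bochner's formula reads
\[
|\nabla^2w|^2+\tfrac12\Delta_gG=\langle\nabla w,\nabla G+\nabla F\rangle-\operatorname{Ric}(\nabla w,\nabla w).
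\]
Multiply by $G^{s-2}$, integrate, and use $|\nabla^2w|^2\geq\frac1n(G+F)^2$:
\[
\frac1n\int G^{s-2}(G+F)^2+\frac{s-2}2\int G^{s-3}|\nabla G|^2\leq\int G^{s-2}\langle\nabla w,\nabla G+\nabla F\rangle+C\int G^{s-1}.
\]
Integration by parts gives
\begin{align*}
\int G^{s-2}\langle\nabla w,\nabla G\rangle&=\frac1{s-1}\int G^{s-1}(G+F),\\
\int G^{s-2}\langle\nabla w,\nabla F\rangle&=\int G^{s-2}F(G+F)-(s-2)\int G^{s-3}F\langle\nabla w,\nabla G\rangle .
\end{align*}
Also $|F\langle\nabla w,\nabla G\rangle|\leq\frac12|\nabla G|^2+\frac12GF^2$. The terms in $|\nabla G|^2$ cancel, and we are left with
\[
\Big(\frac1n-\frac1{s-1}\Big)\int G^s\leq C\int\Big(G^{s-1}(1+|F|)+G^{s-2}F^2\Big).
\]
As $s-1>n$, Young's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:weak}
If $\vartheta$ is fixed small enough, then
\begin{equation}\label{weak}
\big\|G+|\Lg W|^2\big\|_{L^s}\leq C\,(\max u)^{p-1}.
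\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: The second equation.} By \eqref{ineq-u}, $F\geq-C-C\vartheta^2G$. Since $\Delta_gw=G+F$, for small $\vartheta$ we get
\begin{equation}\label{riccati}
G\leq2\Delta_gw+C.
\end{equation}
Let $X$ be a smooth vector field. Testing \eqref{riccati} against the Lipschitz function $|X|$ gives
\begin{equation}\label{hardy}
\int G|X|\leq2\int|\nabla w||\nabla X|+C\int|X|.
\end{equation}
Set $\sigma=\tilde N\big(\dv\tilde V+q\langle\tilde V,\nabla w\rangle\big)$. Then \eqref{vector} becomes
\begin{equation}\label{vector2}
\dv(\tilde N\Lg W)=\frac{n-1}n\big(\nabla\sigma-q\sigma\nabla w\big)+2\pi\nabla\psi .
\end{equation}
Here $|\sigma|\leq C(1+\vartheta|\nabla w|)$, and so $|\sigma\nabla w|\leq C(\vartheta^{-1}+\vartheta G)$. Pair \eqref{vector2} with $X$, integrate the term $\nabla\sigma$ by parts, and apply \eqref{hardy} to the term $\sigma\nabla w$:
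\[
\Big|\int\langle\dv(\tilde N\Lg W),X\rangle\Big|\leq C\int\big(\vartheta^{-1}+\vartheta|\nabla w|\big)\big(|X|+|\nabla X|\big).
\]
By H\"older's inequality and the linear estimate of Lemma \ref{lem:lame} in the Annex,
\begin{equation}\label{LW}
\|\Lg W\|_{L^{2s}}^2\leq C\big(\vartheta^{-2}+\vartheta^2\|G\|_{L^s}\big).
\end{equation}

\textbf{Step 2: The first equation.} By \eqref{ineq-u} and $u\geq\varepsilon$, we have $|F|\leq C(u^{p-1}+\vartheta^2G+|\Lg W|^2)$. Lemma \ref{lem:bern} and \eqref{LW} yield
\[
\|G\|_{L^s}\leq C\big((\max u)^{p-1}+\vartheta^{-2}\big)+C\vartheta^2\|G\|_{L^s}.
\]
We now fix $\vartheta$ so that $C\vartheta^2\leq\frac12$ and so that Lemma \ref{lem:z} and \eqref{riccati} hold. Since $\max u\geq\varepsilon$, the last inequality and \eqref{LW} give \eqref{weak}.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}

By Lemma \ref{lem:z} and Proposition \ref{prop:weak}, the following scalar statement applies to $z$.

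\begin{prop}\label{prop:scalar}
Let $A>0$. Suppose that $z$, $f$ and $H\geq0$ are smooth functions on $M$ with $z\geq A^{-1}$, $f\geq A^{-1}$, $\|f\|_{\mathcal C^{1,\eta}}\leq A$ and
\begin{equation}\label{hyp}
-Az\leq\Delta_gz-fz^p\leq Az+\frac Hz,\qquad\|H\|_{L^s}\leq A(\max z)^{p-1}.
\end{equation}
Then $\max z$ is bounded by a constant depending only on $(M,g)$, $\eta$, $s$ and $A$.
\end{prop}

The proof occupies Sections \ref{sub:rescale}--\ref{sub:mean}. Assume that there is a sequence $(z_k,f_k,H_k)$ as in the statement with $\Lambda_k=\max z_k=z_k(x_k)\to\infty$. We drop the index $k$ and pass to subsequences freely. Limits and the symbol $o(\cdot)$ refer to $k\to\infty$, and constants may depend on $A$ but not on $k$. We write $r=|x|$ for $x\in\R^n$, $B_r$ for the ball of radius $r$ about $0$, and $\Delta_\xi$ for the non-negative Euclidean Laplacian. The standard bubble is
\[
U=(1+r^2)^{-\frac{n-2}2},\qquad\Delta_\xi U=n(n-2)U^p,\qquad U^{p-1}=(1+r^2)^{-2}.
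\]

\subsection{Rescaling at the maximum}\label{sub:rescale}

Define $\mu$, $\delta$ and $R$ by
\[
f(x_k)\Lambda^{p-1}\mu^2=n(n-2),\qquad\delta=\frac1{2A\Lambda},\qquad U(R)=\frac\delta2 .
\]
Up to bounded factors, $\delta\simeq\mu^{\frac{n-2}2}\simeq R^{2-n}$ and $R\simeq\mu^{-1/2}$. Because $3\leq n\leq5$, $\eta>\frac12$ and $s>2n$,
\begin{equation}\label{orders}
\mu^{1+\eta}=o(\delta),\qquad\mu^2=o(\delta),\qquad\delta\mu^{-n/s}=o(1).
\end{equation}

Take normal coordinates at $x_k$ and let $J=\sqrt{\det g}$, so that $J(0)=1$ and $\nabla J(0)=0$. The product rule gives
\[
J^{1/2}\Delta_gz=-\partial_i\big(g^{ij}\partial_j(J^{1/2}z)\big)+z\,\partial_i\big(g^{ij}\partial_jJ^{1/2}\big).
\]
Since $\mu R\to0$, we may define on $\overline{B_R}$
\[
v(x)=\Lambda^{-1}(J^{1/2}z)(\mu x),\qquad P=-\partial_i\big(g^{ij}(\mu x)\,\partial_j\,\cdot\,\big).
\]
For large $k$,
\begin{equation}\label{v}
v(0)=1,\qquad\nabla v(0)=0,\qquad\delta\leq v\leq1+o(1).
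\end{equation}
The Gauss lemma says that $g^{ij}(\mu x)x_j=x_i$. Therefore \emph{$P$ agrees with $\Delta_\xi$ on radial functions, and its conormal derivative on $\partial B_r$ is $\partial_r$.} (Compare \cite[Lemma 2.1]{HJWXZ26}, where conformal normal coordinates are used.)

In the new variables, \eqref{hyp} reads
\begin{equation}\label{eq-v}
Pv=n(n-2)(1+\kappa)v^p+E,\qquad-C\mu^2v\leq E\leq C\mu^2v+\frac{\delta^2\hat H}{v},
\end{equation}
where $1+\kappa(x)=f(x_k)^{-1}(fJ^{\frac{1-p}2})(\mu x)$ and $\hat H(x)=C\mu^2H(\mu x)$. These functions satisfy
\begin{equation}\label{kappa}
|\kappa|\leq C\mu r,\qquad|\kappa-\nabla\kappa(0)\cdot x|\leq C(\mu r)^{1+\eta},\qquad\|\hat H\|_{L^s(B_R)}\leq C\mu^{-n/s}.
\end{equation}

\begin{lemma}\label{lem:conv}
We have $v\to U$ in $\mathcal C^1_{loc}(\R^n)$, and $E=o(\delta)$ in $L^s_{loc}(\R^n)$.
\end{lemma}

\begin{proof}
Since $v\geq\delta$, we have $|E|\leq C\mu^2+\delta\hat H$. This tends to $0$ in $L^s_{loc}$ by \eqref{orders} and \eqref{kappa}. By interior $W^{2,s}$ estimates \cite[Theorem 9.11]{GilTru}, $v$ converges in $\mathcal C^1_{loc}$ to a non-negative entire solution of $\Delta_\xi v=n(n-2)v^p$. By \eqref{v} and the classification recalled in Section \ref{sub:limit}, the limit is $U$.

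On each fixed ball, $v$ is now bounded below independently of $k$. So the $L^s$ norm of $E$ on that ball is $O(\mu^2+\delta^2\mu^{-n/s})=o(\delta)$.
\end{proof}

\subsection{A one-sided linearisation on $B_R$}

Let
\[
\phi=v-U,\qquad L=P-n(n+2)U^{p-1}.
\]
By \eqref{v} and the choice of $R$,
\begin{equation}\label{bdry}
\phi\geq U\quad\text{on }\partial B_R.
\end{equation}

\begin{lemma}\label{lem:lin}
In $B_R$ we have $L\phi=n(n-2)\kappa U^p+\Gamma$, where
\begin{equation}\label{Gamma}
\Gamma\geq-C\mu^2U\qquad\text{and}\qquad|\Gamma|\leq C(\phi^2+\mu^2)+|E|.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=v^p-U^p-pU^{p-1}\phi$. From \eqref{eq-v} and $PU=n(n-2)U^p$,
\[
\Gamma=n(n-2)\big[(1+\kappa)Q+p\kappa U^{p-1}\phi\big]+E.
\]
As $p>2$, we have $|Q|\leq C\phi^2$. Together with $|\kappa|U^{p-1}\leq C\mu$, this gives the second bound.

By convexity, $v^{p-1}\geq U^{p-1}+(p-1)U^{p-2}\phi$. Multiplying by $v=U+\phi$ gives $Q\geq U^{p-2}\phi^2$. Since $\kappa\to0$ uniformly and $E\geq-C\mu^2(U+|\phi|)$, completing the square gives
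\begin{align*}
\Gamma&\geq U^{p-2}\phi^2-C\big(\mu rU^{p-1}+\mu^2\big)|\phi|-C\mu^2U\\
&\geq-C\mu^2U\big(r^2U^{p-1}+\mu^2U^{1-p}+1\big).
\end{align*}
The last bracket is bounded, because $r^2U^{p-1}\leq1$ and $U^{p-1}\geq(\delta/2)^{p-1}\geq C^{-1}\mu^2$ in $B_R$.
\end{proof}

\subsection{Strong estimate on a fixed ball}

\begin{lemma}\label{lem:core}
We have $\sup_{B_{20}}|\phi|=o(\sqrt\delta)$.
\end{lemma}

\begin{proof}
Let $\lambda=\sqrt\delta+\sup_{B_{20}}|\phi|$. By \eqref{orders}, $\mu=o(\lambda)$. It is enough to show that $\sup_{B_{20}}|\phi|=o(\lambda)$.

\textbf{Step 1: $\phi\geq-C\lambda$ in $B_R$.} On the annulus $20\leq r\leq R$ we have $|\kappa|U^p\leq C\mu r^{-5/2}$ and $\mu^2U\leq\mu^2R^{3/2}r^{-5/2}\leq C\mu r^{-5/2}$. So Lemma \ref{lem:lin} and a direct computation give, on this annulus,
\[
L\phi\geq-C\mu r^{-5/2},\qquad
L\,r^{-1/2}\geq\Big(\frac{2n-5}4-\frac{n(n+2)}{r^2}\Big)r^{-5/2}\geq\frac18r^{-5/2}.
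\]
Let $t$ be the least number such that $\phi+tr^{-1/2}\geq0$ on the annulus, and suppose that $t>5\lambda$. This function is positive at $r=20$ by the definition of $\lambda$, and at $r=R$ by \eqref{bdry}. It therefore has an interior zero minimum, at which $L(\phi+tr^{-1/2})\leq0$. This forces $t\leq8C\mu$, which is false for large $k$. Hence $t\leq5\lambda$, and the claim follows.

\textbf{Step 2: Passing to the limit.} By \eqref{eq-v}, the function $\chi=\phi/\lambda$ solves $P\chi=\gamma\chi+e$, where
\[
\gamma=np(n-2)\int_0^1(U+t\phi)^{p-1}\,dt,\qquad e=\frac{n(n-2)\kappa v^p+E}{\lambda}.
\]
By Lemma \ref{lem:conv}, $\gamma\to n(n+2)U^{p-1}$ locally uniformly and $e\to0$ in $L^s_{loc}$. By Step 1, $\chi+C\geq0$. Harnack's inequality \cite[Theorems 8.17 and 8.18]{GilTru} gives, for each fixed $\rho$,
\[
\sup_{B_\rho}(\chi+C)\leq C_\rho\big(\chi(0)+C+\|e-C\gamma\|_{L^s(B_{4\rho})}\big).
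\]
Since $\chi(0)=0$, the function $\chi$ is locally bounded, and hence bounded in $W^{2,s}_{loc}$. It converges in $\mathcal C^1_{loc}$ to an entire solution of $\Delta_\xi\chi=n(n+2)U^{p-1}\chi$. The limit is bounded below, and by \eqref{v} it vanishes at $0$ together with its gradient. By Lemma \ref{lem:liouville} in the Annex, it is zero.
\end{proof}

\subsection{The spherical mean up to radius $R$}\label{sub:mean}

Differentiating the family of bubbles with respect to the scale shows that
\[
Z=(r^2-1)(1+r^2)^{-n/2}
\]
solves $LZ=0$. We have $|Z|\leq U$ everywhere, $Z\geq0$ outside $B_1$, and $Z\geq C^{-1}r^{2-n}$ for $r\geq2$. We claim that
\begin{equation}\label{flux}
\int_{B_r}Z\,L\phi\,dx\geq-o(\delta)\qquad\text{uniformly for }2\leq r\leq R.
\end{equation}
By Lemma \ref{lem:lin}, there are three terms to estimate.
\begin{itemize}
\item The linear part of $\kappa$ is odd, so \eqref{kappa} and \eqref{orders} give
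\[
\Big|\int_{B_r}\kappa U^pZ\,dx\Big|\leq C\mu^{1+\eta}\int_{\R^n}|x|^{1+\eta}U^{p+1}\,dx=o(\delta).
\]
\item By the second bound in \eqref{Gamma} and Lemmas \ref{lem:conv} and \ref{lem:core}, $\int_{B_1}|Z\Gamma|\,dx=o(\delta)$.
\item By the first bound in \eqref{Gamma}, $\int_{B_r\setminus B_1}Z\Gamma\,dx\geq-C\mu^2\int_{B_R}U^2\,dx$. The right-hand side is of order $\mu^{3/2}$, $\mu^2|\ln\mu|$, $\mu^2$ for $n=3,4,5$ respectively. In each case it is $o(\delta)$.
\end{itemize}
This proves \eqref{flux}.

Let $\bar\phi(r)$ be the mean of $\phi$ over $\partial B_r$, and let $\omega_{n-1}$ be the area of the unit sphere. By Green's formula,
\[
\int_{B_r}Z\,L\phi\,dx=\int_{\partial B_r}\big(\phi Z'-Z\partial_r\phi\big)=-\omega_{n-1}r^{n-1}Z^2\Big(\frac{\bar\phi}Z\Big)'.
\]
So \eqref{flux} gives $(\bar\phi/Z)'\leq o(\delta)\,r^{n-3}$ on $[2,R]$. Integrating, and recalling that $\delta\simeq R^{2-n}$, we obtain
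\[
\frac{\bar\phi(R)}{Z(R)}\leq\frac{\bar\phi(2)}{Z(2)}+o(\delta)R^{n-2}=o(1).
\]
But \eqref{bdry} gives $\bar\phi(R)\geq U(R)\geq Z(R)>0$. This contradiction proves Proposition \ref{prop:scalar}.\qed

\subsection{Proof of the stability theorem}

Take $\vartheta$ as in Proposition \ref{prop:weak} and $z$ as in Lemma \ref{lem:z}. By \eqref{ineq-z} and \eqref{weak}, the hypotheses of Proposition \ref{prop:scalar} hold with $H=C(u^{p-1}+G+|\Lg W|^2)$ and a uniform $A$. Hence $\varepsilon\leq u\leq C$.

By \eqref{weak}, $\nabla u$ and $\Lg W$ are now bounded in $L^{2s}$, and by \eqref{korn} $W$ is bounded in $L^2$. By \eqref{ineq-u}, $\Delta_gu$ is bounded in $L^s$. So $u$ is bounded in $W^{2,s}$, which embeds in $\mathcal C^{1,\alpha}$ by \eqref{s}. Then \eqref{vector2} and \eqref{unweight} bound $\Dv W$ in $L^s$, so $W$ is bounded in $W^{2,s}$ and in $\mathcal C^{1,\alpha}$.

The right-hand side of \eqref{scalar} is therefore bounded in $\mathcal C^{0,\alpha}$, and Schauder's estimates bound $u$ in $\mathcal C^{2,\alpha}$. Finally, \eqref{vector2} and \eqref{unweight} bound $\Dv W$ in $\mathcal C^{0,\alpha}$, so $W$ is bounded in $\mathcal C^{2,\alpha}$. This proves Theorem \ref{main}.\qed

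\section{Discussion: where are the hypotheses used?}\label{sec:disc}

The lower bound $u\geq\varepsilon$ drives the argument. After rescaling, it keeps the solution a distance of order $\delta\simeq\mu^{(n-2)/2}$ above the bubble on $\partial B_R$. The errors that could balance this have sizes $\mu^{1+\eta}$ and $\mu^2\int_{B_R}U^2$. The assumptions $n\leq5$ and $\eta>\frac12$ make both of them $o(\delta)$. For $n=3,4$, any $\eta>0$ would do. Other bubbles never have to be located, since outside $B_1$ they only add to $Q$, which has the favourable sign.

The smallness of the drift is used in Lemma \ref{lem:z}, in \eqref{riccati}, and in the absorption that ends the proof of Proposition \ref{prop:weak}. We do not address the question, raised in \cite{Val20}, of whether it can be removed.

\section{Annex}

\subsection{Linear estimates for the Lam\'e operator}

The operator $\Dv$ is elliptic with smooth coefficients, so the usual estimates hold on $M$ \cite[Chapter 13]{Tay}. For $2\leq t<\infty$ and $j=1,2$,
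\begin{equation}\label{elliptic}
\|W\|_{W^{j,t}}\leq C\big(\|\Dv W\|_{W^{j-2,t}}+\|W\|_{L^2}\big),\qquad
\|W\|_{\mathcal C^{2,\alpha}}\leq C\big(\|\Dv W\|_{\mathcal C^{0,\alpha}}+\|W\|_{L^2}\big).
\end{equation}
Here $W^{-1,t}$ is the dual of $W^{1,t'}$, with $t'=t/(t-1)$. If $W$ is $L^2$-orthogonal to $\ker\Dv=\ker\Lg$, we also have Korn's inequality
\begin{equation}\label{korn}
\|W\|_{W^{1,2}}\leq C\|\Lg W\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:lame}
Let $\tilde N\geq\theta$ and $\|\tilde N\|_{\mathcal C^2}\leq T$, and let $t=2s$. If $W$ is smooth and $L^2$-orthogonal to $\ker\Lg$, then
\[
\|W\|_{W^{1,t}}\leq C\,\|\dv(\tilde N\Lg W)\|_{W^{-1,t}}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the norm on the right. Pairing $\dv(\tilde N\Lg W)$ with $W$ gives $\theta\|\Lg W\|_{L^2}^2\leq2K\|W\|_{W^{1,t'}}$. Since $t'\leq2$, \eqref{korn} yields $\|W\|_{L^2}\leq CK$. Next,
\begin{equation}\label{unweight}
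\Dv W=-\tilde N^{-1}\dv(\tilde N\Lg W)+\Lg W(\nabla\ln\tilde N,\cdot\,).
\end{equation}
After an integration by parts, the last term has $W^{-1,t}$ norm at most $C\|W\|_{L^t}$. So \eqref{elliptic} gives $\|W\|_{W^{1,t}}\leq C(K+\|W\|_{L^t})$. We conclude with the interpolation inequality $\|W\|_{L^t}\leq\nu\|W\|_{W^{1,t}}+C_\nu\|W\|_{L^2}$, for small $\nu$.
\end{proof}

\subsection{Limiting equations}\label{sub:limit}

By the theorem of Caffarelli, Gidas and Spruck \cite{CafGidSpr89}, the non-zero, non-negative solutions of $\Delta_\xi v=n(n-2)v^p$ in $\R^n$ are the functions $\ell^{\frac{n-2}2}U(\ell(x-x_0))$, with $\ell>0$ and $x_0\in\R^n$. Among them, only $U$ has value $1$ and gradient $0$ at the origin.

The last lemma is a one-sided form of the classical non-degeneracy of $U$ (see \cite{BiaEgn91,CheLin98}).

\begin{lemma}\label{lem:liouville}
Let $\chi$ solve $\Delta_\xi\chi=n(n+2)U^{p-1}\chi$ in $\R^n$, with $\chi(0)=0$ and $\nabla\chi(0)=0$. If $\chi$ is bounded below, then $\chi\equiv0$.
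\end{lemma}

\begin{proof}
The function $\chi$ is smooth. Let $\Theta$ be a spherical harmonic of degree $m$, and let $y(r)=\int_{S^{n-1}}\chi(r\omega)\Theta(\omega)\,d\omega$. It is enough to show that $y\equiv0$. We have
\begin{equation}\label{ode}
-r^{1-n}(r^{n-1}y')'+\frac{m(m+n-2)}{r^2}\,y=n(n+2)U^{p-1}y.
\end{equation}
The indicial roots at $0$ are $m$ and $2-n-m$. So the solutions that are bounded near $0$ are the multiples of one solution, asymptotic to $r^m$. As $\chi=O(r^2)$, we get $y\equiv0$ for $m=0,1$.

In particular $\chi$ has mean zero on each sphere $\partial B_r$. Since it is bounded below, $\int_{S^{n-1}}|\chi(r\omega)|\,d\omega$ is bounded. Thus $y$ is bounded for every $m$.

Suppose that $m\geq2$ and $y\not\equiv0$, say $y>0$ near $0$. The positive function $y_1=r(1+r^2)^{-n/2}$ is a multiple of $U'$, so it solves \eqref{ode} with $m=1$. The Wronskian $D=r^{n-1}y_1^2\,(y/y_1)'$ vanishes at $0$ and satisfies
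\[
D'=(m-1)(m+n-1)\,r^{n-3}\,y\,y_1.
\]
Hence $D$ and $y/y_1$ increase as long as $y>0$, and therefore for all $r$. For $r\geq1$ we obtain
\[
(y/y_1)'\geq D(1)\,r^{1-n}y_1^{-2}\geq D(1)\,r^{n-1}.
\]
Since $y_1\sim r^{1-n}$ at infinity, $y$ grows at least linearly. This contradicts its boundedness.
\end{proof}

\end{document}
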